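\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inprob}{\longrightarrow_{\mathcal P}}
\newcommand{\indist}{\longrightarrow_{\mathcal D}}

\begin{document}

\title{Truncated moments of perpetuities without regularity assumptions\\
and a central limit theorem\\ for all integrated GARCH$(p,q)$ processes}
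\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of the truncated critical moment of a perpetuity
without any assumption of regular variation or positivity, and without any
moment condition on the additive term. The result holds in every dimension,
for irreducible random matrices which need not be invertible, proximal or
non-arithmetic. It yields a necessary and sufficient condition for the weak
law of large numbers for critical powers of a stochastic recursion. It also
yields a functional central limit theorem for every non-degenerate integrated
GARCH$(p,q)$ process whose noise has mean zero and variance one.
\end{abstract}

\noindent{\em MSC 2020:} 60H25; 60F05; 60F17; 60K05; 60B20.

\section{Truncated moments of perpetuities}

Let $K$ be either $\GR^d$ or $[0,\infty)^d$, and let $\cM$ be the set of
$d\times d$ matrices mapping $K$ into $K$. We use the Euclidean norm $|\cdot|$
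and the operator norm $\|\cdot\|$. Given independent copies $(A_j,B_j)$,
$j\ge1$, of a random element $(A,B)$ of $\cM\times K$, put $\Pi_0=\mathrm{Id}$,
$\Pi_n=A_1\cdots A_n$ and
\begin{equation}\label{series}
U=\sum_{k=1}^\infty Y_k,\qquad Y_k=\Pi_{k-1}B_k .
\end{equation}
The perpetuity $U$ satisfies $U=_{\mathcal D}AU+B$. In such expressions $U$ is
always taken independent of $(A,B)$. The monograph \cite{BDM} is a general
reference for this equation.

We make three assumptions. The first is that
\begin{equation}\label{H1}
\text{the series \eqref{series} converges a.s.\ and $U$ is not a.s.\ constant.}
\end{equation}
The second is the existence of a critical exponent $\kappa>0$:
\begin{equation}\label{H2}
\bE\|A\|^\kappa<\infty,\qquad \psi(\kappa)=1,\qquad\text{where }
\psi(s)=\lim_{n\to\infty}\big(\bE\|\Pi_n\|^s\big)^{1/n}.
\end{equation}
The third is irreducibility:
\begin{equation}\label{H3}
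\text{for all }x,y\in K\setminus\{0\}\text{ there is }n\ge0\text{ with }
\bP\big(\langle y,\Pi_nx\rangle\ne0\big)>0 .
\end{equation}
For $K=\GR^d$ this says that no non-trivial proper subspace is a.s.\ invariant
under $A$. If $d=1$, then \eqref{H3} holds automatically and \eqref{H2} reads
$\bE|A|^\kappa=1$.

We write $u\sim v$ if $u/v\to1$, and $u\approx v$ if $u/v$ is eventually bounded
away from $0$ and $\infty$. Positive constants $c,C$ may change from line to
line. Finally, let
\[
h_A(x)=\bE\|A\|^\kappa\min\big(\ln^+\|A\|,x\big).
\]

Most of the literature concerns the tail of $U$. Let $d=1$. By the theorem of
Kesten \cite{Kes} and Goldie \cite{Gol}, $\bP(|U|>t)\sim Ct^{-\kappa}$ if $h_A$
is bounded, $\ln|A|$ is non-arithmetic and $\bE|B|^\kappa<\infty$. Kevei
\cite{Kev16,Kev17} treated arithmetic laws, and also unbounded $h_A$ under
regular variation and the hypotheses of the strong renewal theorem. Damek and
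Ko{\l}odziejek \cite{DK} allowed $\bE|B|^\kappa=\infty$, for bounded $h_A$ and
$B$ with a regularly varying tail of index $-\kappa$. For $d>1$ the standard
tail theorems require a logarithmic moment, non-arithmeticity and structural
conditions such as proximality; see \cite{Kes,GL} and \cite[Section 4.4]{BDM}.

The work closest to ours is that of Jakubowski and Szewczak \cite{JS}, who
observed that the truncated moment behaves better than the tail. Their Theorem
1.1 gives the asymptotics of $\bE U^\kappa I\{U\le t\}$ when $d=1$, $A,B\ge0$,
$\bE B^\kappa<\infty$ and $h_A$ is regularly varying with index $\rho\in[0,1)$.
We remove all four restrictions.

Let $\theta=\kappa\wedge1$. Let $\cH$ be the class of functions $f:K\to\GR$
which satisfy $f(cx)=c^\kappa f(x)$ for $c\ge0$ and are $\theta$-H\"older on the
unit sphere. By Lemma \ref{L:harm} the limits
\[
\bar f(x)=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\bE f(\Pi_jx),\qquad
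a=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\bE\|\Pi_j\|^\kappa\in[1,\infty)
\]
exist. Let $\chi_t$ be the radial projection onto the ball $\{|x|\le t\}$, and
write $f_t=f\circ\chi_t$ and $|x|_t=|x|\wedge t$. Define
\[
g(t)=\frac1a\sum_{n=0}^\infty\bE\|\Pi_n\|^\kappa I\{\|\Pi_n\|\le t\},\qquad
H(t)=\sum_{k=1}^\infty\bE|Y_k|_t^\kappa,\qquad T(t)=\bE|U|_t^\kappa .
\]
The function $g$ is finite, unbounded and slowly varying (Lemma \ref{L:g}).

\begin{theorem}\label{ThMain}
Assume \eqref{H1}--\eqref{H3}, let $f\in\cH$ and let $t\to\infty$.

{\rm(i)} If $\bE|B|^\kappa<\infty$, then $t^\kappa\bP(|U|>t)=o(g(t))$ and
\begin{equation}\label{main1}
\frac{\bE f(U)I\{|U|\le t\}}{g(t)}\longrightarrow
D(f):=\bE\big(\bar f(AU+B)-\bar f(AU)\big).
\end{equation}
The constant $D(f)$ is finite, and $D(|\cdot|^\kappa)>0$.

{\rm(ii)} If $\bE|B|^\kappa=\infty$, then $H$ is finite, $g(t)=o(H(t))$ and
\begin{equation}\label{main2}
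\bE f_t(U)=\sum_{k=1}^\infty\bE f_t(Y_k)+o(H(t)).
\end{equation}
In particular $\bE(|U|\wedge t)^\kappa\sim H(t)$. Moreover,
$\bE|U|^\kappa I\{|U|\le t\}\sim H(t)$ if and only if $H$ is slowly varying.
\end{theorem}

For $d=1$ and $f=|\cdot|^\kappa$ we have $a=1$ and $\bar f=f$. Part (i) then
takes the following form.

\begin{corollary}\label{Cor}
Let $A,B$ be real random variables with $\bE|A|^\kappa=1$, $\bP(|A|=1)<1$,
$\bE|B|^\kappa<\infty$ and $\bP(Ax+B=x)<1$ for all $x\in\GR$. Then
\[
\bE|U|^\kappa I\{|U|\le t\}\sim\bE\big(|AU+B|^\kappa-|AU|^\kappa\big)\,g(t).
\]
Here $x\mapsto g(e^x)$ is the renewal function of the probability law
$\bE|A|^\kappa I\{\ln|A|\in\cdot\,\}$.
\end{corollary}

The next theorem describes the growth of $g$. For $d=1$ it is classical renewal
theory; see Erickson \cite{Eri} for part (i).

\begin{theorem}\label{Thg}
Assume \eqref{H1}--\eqref{H3}.

{\rm(i)} We always have $g(t)\approx\ln t/h_A(\ln t)$.

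{\rm(ii)} Let $\alpha\in[0,1]$. The function $g(e^x)$ is regularly varying with
index $\alpha$ if and only if $1/(1-\psi(\kappa-1/x))$ is. In that case
\[
g(t)\sim\frac1{\Gamma(1+\alpha)\big(1-\psi(\kappa-1/\ln t)\big)} .
\]

{\rm(iii)} If $h_A$ is bounded, then $0<\psi'(\kappa-)<\infty$ and
$g(t)\sim\ln t/\psi'(\kappa-)$.
\end{theorem}

Theorem \ref{ThMain} is proved after the following remarks. The facts about the
products $\Pi_n$, including Theorem \ref{Thg}, are proved in the Appendix, which
does not depend on the other proofs.

\begin{remark}
Let $d=1$ and let $h_A$ be unbounded. As computed in \cite{JS},
$1-\psi(\kappa-\eps)\sim\eps\int_0^\infty e^{-\eps x}\,dh_A(x)$. By Karamata's
Tauberian theorem and Theorem \ref{Thg}(ii), $g(e^x)$ is regularly varying with
index $1-\rho$ if and only if $h_A$ is regularly varying with index
$\rho\in[0,1]$, and then
\[
g(t)\sim\frac{\ln t}{\Gamma(1+\rho)\Gamma(2-\rho)\,h_A(\ln t)} .
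\]
Together with Theorem \ref{Thg}(iii), this recovers \cite[Theorem 1.1]{JS} and
adds the endpoint $\rho=1$.
\end{remark}

\begin{remark}\label{R:ex}
In general no constant multiple of $\ln t/h_A(\ln t)$ can replace $g$. Let
$d=\kappa=1$, $B=1$, $x_1=1$ and $x_{k+1}=\exp(4^kx_k)$. Let $A=e^{x_k}$ with
probability $2^{-k}e^{-x_k}$, $k\ge1$, and $A=0$ otherwise. The law in Corollary
\ref{Cor} has mass $2^{-k}$ at $x_k$. For $t=e^{x_{k+1}}$ and $q=2^{-k}$ we get
\[
g(t)\le 2^k+1,\qquad
g(t\ln t)\ge\sum_{n\le4^k}\Big((1-q)^n+n\frac q2(1-q)^{n-1}\Big)\sim\frac32\,2^k .
\]
Thus $\limsup g(t\ln t)/g(t)\ge3/2$, while the same ratio for
$\ln t/h_A(\ln t)$ tends to $1$.
\end{remark}

\begin{remark}
Condition \eqref{H3} cannot simply be omitted. For diagonal $A$, relation
\eqref{main1} applied to each coordinate would force the scalar functions $g$
of the diagonal entries to be equivalent, and they need not be. Nor can
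\eqref{main1} be strengthened to regular variation of the tail, which already
fails in the arithmetic case \cite{Kev17}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Let $R_n=Y_1+\dots+Y_n$ and $\cF_n=\sigma(A_j,B_j:j\le n)$. Then
$U=R_n+\Pi_nU^{(n)}$, where $U^{(n)}$ is a copy of $U$ independent of $\cF_n$.
By homogeneity, $|f(x)-f(y)|\le C|x-y|^\theta(|x|\vee|y|)^{\kappa-\theta}$.
Since $\chi_t$ is $1$-Lipschitz,
\begin{equation}\label{holder}
|f_t(x+y)-f_t(x)|\le C|y|_t^\theta\big(|x|_t+|y|_t\big)^{\kappa-\theta}.
\end{equation}
For $b\ge0$ let $w_t(b)=\sum_{n\ge0}\bE(b\|\Pi_n\|\wedge t)^\kappa$. By Lemma
\ref{L:g}, for $b>0$,
\begin{equation}\label{w}
ab^\kappa g(t/b)\le w_t(b)\le ab^\kappa g(t/b)+Cb^\kappa,
\qquad\text{so}\quad w_t(b)\sim ab^\kappa g(t).
\end{equation}
We also have $T(t)-T(t/2)\ge(1-2^{-\kappa})t^\kappa\bP(|U|>t)$ and
$T(2t)-T(t)\le2^\kappa t^\kappa\bP(|U|>t)$. Therefore
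\begin{equation}\label{sv}
T\text{ is slowly varying}\iff t^\kappa\bP(|U|>t)=o(T(t)).
\end{equation}

\smallskip\noindent{\em Step 1: the limit in {\rm(i)}.}
Put $G_t(x)=\sum_{n\ge0}\bE f_t(\Pi_nx)$, and fix $x\ne0$. On
$\{\|\Pi_n\|\le t/|x|\}$ we have $f_t(\Pi_nx)=f(\Pi_nx)$. By \eqref{tails}, the
complementary events contribute at most $C|x|^\kappa$ in total. Theorem
\ref{Th:ren} with $F(M)=f(Mx)$ and the slow variation of $g$ give
\begin{equation}\label{G}
G_t(x)/g(t)\to\bar f(x),\qquad x\in K.
\end{equation}

Let $\bE|B|^\kappa<\infty$. By Lemma \ref{L:mom}, $\bE|U|^p<\infty$ for
$0<p<\kappa$. As $|f_t(x)|\le Ct^{\kappa-p}|x|^p$, the series defining
$\bE G_t(U)$ converges absolutely. Telescoping it, as in Goldie's implicit
renewal theory \cite{Gol}, we obtain
\[
\bE f_t(U)=\bE G_t(U)-\bE G_t(AU)=\bE\big(G_t(AU+B)-G_t(AU)\big).
\]
Since $|\Pi_nx|_t\le(1+|x|)(\|\Pi_n\|\wedge t)$, inequality \eqref{holder} yields
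\[
|G_t(AU+B)-G_t(AU)|\le C\,w_t(1)\,(1+\|A\|+|B|)^\kappa(1+|U|)^{\kappa-\theta}.
\]
The random factor is integrable by independence. By \eqref{w}, \eqref{G} and
dominated convergence, $D(f)$ is finite and
\begin{equation}\label{smooth}
\bE f_t(U)/g(t)\to D(f).
\end{equation}

\smallskip\noindent{\em Step 2: positivity.}
We adapt the symmetrization argument of Grincevi\v{c}ius (see \cite{Gol}). Let
$U',U''$ be copies of $U$, independent of each other and of all $(A_j,B_j)$. Put
$\Theta=(U'-U'')/2$ if $K=\GR^d$, and $\Theta=U'$ otherwise. By \eqref{H1},
$\bP(\Theta\ne0)>0$. Both $R_j+\Pi_jU'$ and $R_j+\Pi_jU''$ are copies of $U$.
Hence, for $z\in K$, $M\in\cM$, $r\ge0$ and $j\ge0$,
\[
2\bP(|z+MU|\ge r)\ge\bP(|M\Pi_j\Theta|\ge r).
\]
Summing over $j\le m$ and using Lemma \ref{L:irr}, we find $\eta>0$ such that
$\bP(|z+MU|\ge\eta\|M\|)\ge\eta$ for all $z$ and $M$. Apply this to
$U=R_n+\Pi_nU^{(n)}$ at the first $n$ with $\|\Pi_n\|>s$. By \eqref{visits},
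\[
\bP(|U|>\eta s)\ge\eta\,\bP\big(\sup_n\|\Pi_n\|>s\big)
\ge c\sum_n\bP\big(s<\|\Pi_n\|\le2s\big).
\]
Integration against $\kappa s^{\kappa-1}ds$ over $(0,t)$ gives
$T(\eta t)\ge cg(t)$. So $D(|\cdot|^\kappa)>0$, and $T\sim D(|\cdot|^\kappa)g$ is
slowly varying. By \eqref{sv}, $t^\kappa\bP(|U|>t)=o(g(t))$, and \eqref{main1}
follows from \eqref{smooth}.

\smallskip\noindent{\em Step 3: the function $H$.}
From now on $\bE|B|^\kappa=\infty$. Apply Lemma \ref{L:irr} with
$\varphi(u)=(u\wedge t)^\kappa$ to independent copies of $\Pi_n$ and $B$, and sum
over $n$. This gives the second inequality in
\begin{equation}\label{Hw}
H(t)\le\bE w_t(|B|)\le CH(t).
\end{equation}

To see that $H$ is finite, let $\zeta(x)=\#\{n\ge0:|\Pi_nx|\ge\gamma\}$, with
$\gamma$ from Lemma \ref{L:irr}. Let $\nu$ be the function from Lemma \ref{L:nu}.
These two lemmas give, for $|x|\ge1$,
\[
\bE\zeta(x)\ge c\nu(|x|),\qquad\|\zeta(x)\|_{L^2}\le C\nu(|x|).
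\]
Since $Y_k\to0$ a.s., the conditional Borel--Cantelli lemma shows that
\[
\int\zeta(x)\,\bP(B\in dx)=\sum_k\bP(|Y_k|\ge\gamma\mid\cF_{k-1})<\infty\quad\text{a.s.}
\]
Let $\Omega_u$ be the event that this integral is at most $u$. For large $u$
and all $|x|\ge1$, the Cauchy--Schwarz inequality gives
\[
\bE\zeta(x)I_{\Omega_u}\ge\big(c-C\bP(\Omega_u^c)^{1/2}\big)\nu(|x|)\ge c\nu(|x|)/2 .
\]
Integrating in $x$, we get $\bE\nu(|B|)I\{|B|\ge1\}\le2u/c$. By Lemma \ref{L:nu},
$\bE w_1(|B|)<\infty$. Thus $H(1)<\infty$, and $H$ is finite everywhere. Moreover,
\begin{equation}\label{between}
g(t)=o(H(t)),\qquad H(t)=o(t^\kappa).
\end{equation}
The first relation follows from \eqref{w}, \eqref{Hw} and Fatou's lemma, and the
second from dominated convergence.

As in \cite{DK}, we work with the difference
$\Delta(x,y)=f_t(x+y)-f_t(x)-f_t(y)$. By \eqref{holder},
\begin{equation}\label{Delta}
|\Delta(x,y)|\le C\big(|x|_t\wedge|y|_t\big)^\theta\big(|x|_t\vee|y|_t\big)^{\kappa-\theta}.
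\end{equation}

\smallskip\noindent{\em Step 4: proof of \eqref{main2} for $\kappa\le1$.}
Telescoping along the remainders $\Pi_kU^{(k)}\to0$, we get
$f_t(U)-\sum_kf_t(Y_k)=\sum_k\Delta(\Pi_kU^{(k)},Y_k)$. Split each term according
to whether $|U^{(k)}|\le u$. By \eqref{Delta} and independence,
\[
\sum_k\bE|\Delta(\Pi_kU^{(k)},Y_k)|\le Cw_t(u)+C\,\bP(|U|>u)H(t).
\]
Here $w_t(u)=o(H(t))$ for each $u$. Letting $t\to\infty$ and then $u\to\infty$
proves \eqref{main2}.

\smallskip\noindent{\em Step 5: proof of \eqref{main2} for $\kappa>1$.}
This time we write $f_t(U)-\sum_kf_t(Y_k)=\sum_k\Delta(R_{k-1},Y_k)$. Let
$\eps\in(0,1)$. Distinguishing in \eqref{Delta} whether $|x|_t\le\eps|y|_t$, we get
\[
|\Delta(x,y)|\le C\eps|y|_t^\kappa+C\eps^{1-\kappa}|x|_t^{\kappa-1}|y|_t .
\]
Put $y_k=|Y_k|_t$ and $r_k=(y_1+\dots+y_k)\wedge t$, so that $|R_k|_t\le r_k$. It
suffices to show that
\[
J:=\sum_k\bE r_{k-1}^{\kappa-1}y_k=o(H(t)).
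\]
Summing the increments of $r_k^\kappa$ gives $\bE r_\infty^\kappa\le C(J+H(t))$.
Let $Q=\sum_k\bE(y_k\mid\cF_{k-1})$. By H\"older's inequality,
\[
J\le\bE r_\infty^{\kappa-1}Q\le C(J+H(t))^{1-1/\kappa}\|Q\|_{L^\kappa}.
\]
Also $J\le t^{\kappa-1}\bE Q$. So it is enough to prove that
\begin{equation}\label{Q}
\|Q\|_{L^\kappa}=o\big(H(t)^{1/\kappa}\big),
\end{equation}
for then $J$ is finite and $J=o(J+H(t))$.

Let $z_t(b)=\sum_n(b\|\Pi_n\|\wedge t)$. Then $Q\le\int z_t(b)\,\bP(|B|\in db)$.
For $b>t$, Lemma \ref{L:nu} gives
\[
\|z_t(b)\|_{L^\kappa}\le Ct\,\nu(b/t)\le Ct^{1-\kappa}w_t(b).
\]
For $0<b\le t$ put $s=t/b\ge1$. We use the inequality
$(\sum_nu_n)^\kappa\le\kappa\sum_nu_n(\sum_{j\ge n}u_j)^{\kappa-1}$, valid for
$u_n\ge0$. We have
$\sum_{j\ge n}\|\Pi_j\|\le\|\Pi_n\|\sum_{j\ge n}\|A_{n+1}\cdots A_j\|$. The last
sum is independent of $\Pi_n$, and it has a finite moment of order $\kappa-1$ by
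Lemma \ref{L:mom}. Using \eqref{tails}, we obtain
\[
\bE z_s(1)^\kappa\le C\sum_n\bE(\|\Pi_n\|\wedge s)\|\Pi_n\|^{\kappa-1}
\le C(g(s)+1)\le Cg(s).
\]
Since $z_t(b)=bz_s(1)$, this and \eqref{w} give
$\|z_t(b)\|_{L^\kappa}\le Cw_t(b)^{1/\kappa}$. By the inequalities of Minkowski
and H\"older and by \eqref{Hw}, for every $u>0$,
\begin{align*}
\|Q\|_{L^\kappa}&\le C\,\bE\big(w_t(|B|)^{1/\kappa}\big)+Ct^{1-\kappa}H(t)\\
&\le Cw_t(u)^{1/\kappa}
+C\Big(\bP(|B|>u)^{1-1/\kappa}+\big(t^{-\kappa}H(t)\big)^{1-1/\kappa}\Big)H(t)^{1/\kappa}.
\end{align*}
Now \eqref{Q} follows from \eqref{w} and \eqref{between}. This proves
\eqref{main2}. The choice $f=|\cdot|^\kappa$ gives $T\sim H$, and the last
assertion of (ii) follows from \eqref{sv}.
\end{proof}

\section{A consequence: a criterion for the weak law of large numbers}

Consider the stationary recursion
\[
U_j=A_jU_{j-1}+B_j,\qquad j\ge1,
\]
started from a copy $U_0$ of $U$ which is independent of all $(A_j,B_j)$.
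Independent copies of $|U|^\kappa$ are relatively stable exactly when $T$ is
slowly varying \cite[Section 8.8]{BGT}. The same criterion holds for the
recursion.

\begin{theorem}\label{ThLLN}
Assume \eqref{H1}--\eqref{H3}. There exist constants $b_n>0$ such that
\begin{equation}\label{rs}
\frac{|U_1|^\kappa+\dots+|U_n|^\kappa}{b_n}\inprob1
\end{equation}
if and only if $T$ is slowly varying, that is, if and only if
$\bE|B|^\kappa<\infty$ or $H$ is slowly varying. One may then take any
$b_n\to\infty$ with $b_n\sim nT(b_n^{1/\kappa})$.

If $\bE|B|^\kappa<\infty$, then for every $f\in\cH$
\begin{equation}\label{lln}
\frac{f(U_1)+\dots+f(U_n)}{n\,g(n^{1/\kappa})}\inprob D(f).
\end{equation}
\end{theorem}

Both implications rest on the following lemma.

\begin{lemma}\label{L:var}
Assume \eqref{H1}--\eqref{H3}, and suppose that $t^\kappa\bP(|U|>t)=o(\ell(t))$
for a slowly varying $\ell$. If $c_n\to\infty$ and $n\ell(c_n)=O(c_n^\kappa)$,
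then for every $f\in\cH$
\[
c_n^{-\kappa}\sum_{j=1}^n\big(f(U_j)-\bE f_{c_n}(U)\big)\inprob0 .
\]
\end{lemma}

\begin{remark}
Relation \eqref{lln} extends \cite[Theorem 2.1]{JS}. The normalizing function is
evaluated there at $n$; for $\kappa\ne1$ the argument should be $n^{1/\kappa}$.
The proof in \cite{JS} needs $g(t/\ln t)\sim g(t)$, which fails in Remark
\ref{R:ex}. We avoid this condition by using a covariance bound that retains
the weight $|U|_t^\kappa$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{L:var}]
Let $p=\theta/2$. Then $|f_t(x)-f_t(y)|\le Ct^{\kappa-p}|x-y|^p$. Let $U_j'$
follow the same recursion from an independent copy $U_0'$ of $U_0$. Then $U_j'$
is independent of $U_0$, and $U_j-U_j'=A_j\cdots A_1(U_0-U_0')$. By Lemma
\ref{L:mom},
\begin{align*}
\big|\mathrm{Cov}\big(f_t(U_0),f_t(U_j)\big)\big|
&=\big|\bE f_t(U_0)\big(f_t(U_j)-f_t(U_j')\big)\big|\\
&\le Ct^{\kappa-p}\psi(p)^j\,\bE|U_0|_t^\kappa\big(|U_0|^p+|U_0'|^p\big)
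\le Ct^{\kappa-p}\psi(p)^j\,\bE|U|_t^\kappa|U|^p .
\end{align*}
The last step uses that increasing functions of $|U|$ are non-negatively
correlated. By Karamata's theorem on integrals of regularly varying functions,
\[
\bE|U|_t^\kappa|U|^p\le C\int_0^\infty(u\wedge t)^\kappa u^{p-1}\bP(|U|>u)\,du
=o\big(t^p\ell(t)\big).
\]
As $\psi(p)<1$, the variance of $\sum_{j\le n}f_{c_n}(U_j)$ is
$o(nc_n^\kappa\ell(c_n))=o(c_n^{2\kappa})$. The truncation of the summands can be
removed because $n\bP(|U|>c_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLLN}]
The two forms of the criterion are equivalent by Theorem \ref{ThMain}. Let $T$ be
slowly varying. Suitable $b_n$ exist, since $t^{-\kappa}T(t)$ is positive and
continuous and tends to $0$. By \eqref{sv}, Lemma \ref{L:var} applies with
$\ell=T$ and $c_n=b_n^{1/\kappa}$, and it gives \eqref{rs}.

If $\bE|B|^\kappa<\infty$, take $\ell=g$ and $c_n^\kappa=ng(n^{1/\kappa})$. By
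\eqref{incr}, $g(c_n)\sim g(n^{1/\kappa})$. So \eqref{lln} follows from the lemma
and \eqref{smooth}.

Conversely, assume \eqref{rs}. Passing to medians of the sums, we may take $b_n$
non-decreasing. Stationarity gives $b_{kn}\sim kb_n$ for each integer $k\ge1$.
Hence $b_n\to\infty$, $b_{n+1}\sim b_n$, and $b_n$ is regularly varying with index
$1$. Cutting the sum into $k$ blocks, with $k$ arbitrarily large, we see that
$\max_{j\le n}|U_j|^\kappa/b_n\inprob0$.

Put $c_n=b_n^{1/\kappa}$ and $n(t)=\min\{n:c_n\ge t\}$. Then $n(t)$ is regularly
varying with index $\kappa$, $c_{n(t)}\sim t$, $n(c_n)\sim n$, and
\begin{equation}\label{max}
t^{-1}\max_{0\le j\le n(t)}|U_j|\inprob0 .
\end{equation}
By Lemma \ref{L:mom} we can fix $k$ with
$\bP(\sup_{j\ge k}\|A_j\cdots A_1\|>1/5)\le1/4$. The chain started at $x$ equals
$U_j+A_j\cdots A_1(x-U_0)$. Let $t$ be large and $|x|\le2t$. By \eqref{max}, with
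probability at least $1/2$ this chain has norm at most $t$ at all times
$k\le j\le n(t)$.

Let $N$ be the number of $j\in\{1,\dots,n(t)\}$ with $t<|U_j|\le2t$. The strong
Markov property now gives $\bP(N>ik)\le2^{-i}\bP(N>0)$ for $i\ge0$. Hence
\[
n(t)\,\bP(t<|U|\le2t)=\bE N\le2k\,\bP(N>0)\to0 .
\]
Since $n(2t)\ge2^{\kappa/2}n(t)$ eventually, summing over the levels $2^it$ gives
$\bP(|U|>t)=o(1/n(t))$. So Lemma \ref{L:var} applies with the slowly varying
function $\ell(t)=t^\kappa/n(t)$. Comparison with \eqref{rs} yields
$nT(c_n)\sim b_n$. As $T(t)\le T(ut)\le u^\kappa T(t)$ for $u\ge1$, we conclude
that $T(t)\sim T(c_{n(t)})\sim\ell(t)$.
\end{proof}

\section{Another consequence: a central limit theorem for integrated GARCH$(p,q)$ processes}

Let $Z_j$, $j\in\mathbb Z$, be independent copies of a random variable $Z$ with
$\bE Z=0$ and $\bE Z^2=1$. With $d=p\vee q$, the GARCH$(p,q)$ equations are
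\begin{equation}\label{garch}
X_j=\sigma_jZ_j,\qquad
\sigma_j^2=\beta+\sum_{i=1}^d\big(\lambda_iX_{j-i}^2+\delta_i\sigma_{j-i}^2\big),
\end{equation}
where $\sigma_j\ge0$, $\beta>0$, $\lambda_i,\delta_i\ge0$ and
$\lambda_d+\delta_d>0$. We consider the non-degenerate integrated case:
\begin{equation}\label{igarch}
\sum_{i=1}^d(\lambda_i+\delta_i)=1,\qquad
\lambda:=\sum_{i=1}^d\lambda_i>0,\qquad\bP(Z^2=1)<1 .
\end{equation}
If the first condition holds and one of the other two fails, the recursion for
$\sigma_j^2$ is deterministic and diverges. Stationarity of integrated models
was studied by Bougerol and Picard \cite{BP}.

Gaussian limits for GARCH$(1,1)$ models with tail index $2$ were obtained by
Zhang, Sin and Ling \cite{ZSL}. Matsui and Mikosch \cite{MM} treat regularly
varying time series with that index, including affine recursions. Jakubowski
and Szewczak \cite{JS} dispensed with regularly varying tails for $p=q=1$, but
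kept regular variation of $h_A$ with index less than $1$. In fact no condition
beyond \eqref{igarch} is needed, whatever the order.

Let $A_j$ be the $d\times d$ matrix with first column
$(\lambda_iZ_j^2+\delta_i)_{i\le d}$, with ones at the places $(i-1,i)$,
$2\le i\le d$, and with zeros elsewhere. Let $g$ and $\psi$ correspond to these
matrices, and put
\[
\mu=\sum_{i=1}^di(\lambda_i+\delta_i),\qquad
g_Z(t)=\sum_{n=0}^\infty\bE Z_1^2\cdots Z_n^2\,I\Big\{\prod_{k=1}^n(1+Z_k^2)\le t\Big\}.
\]

\begin{theorem}\label{ThCLT}
Under \eqref{igarch}, equations \eqref{garch} have a unique stationary solution.
It satisfies
\begin{equation}\label{clt1}
\frac1{n\,g(n)}\sum_{j=1}^n\sigma_j^2\inprob\frac\beta\mu,\qquad
\frac1{n\,g(n)}\sum_{j=1}^nX_j^2\inprob\frac\beta\mu,
\end{equation}
and, with $W$ a standard Wiener process,
\begin{equation}\label{clt2}
\frac1{\sqrt{n\,g(n)}}\sum_{j=1}^{\lfloor nu\rfloor}X_j\indist\sqrt{\beta/\mu}\;W(u)
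\qquad\text{in }\big(D[0,\infty),J_1\big).
\end{equation}
If $\bE Z^2\ln^+Z^2<\infty$, then $g(n)\sim\ln n/\psi'(1-)$. Otherwise
$g(n)\sim(\mu/\lambda)\,g_Z(n)$.
\end{theorem}

\begin{remark}
It follows that $\sum_{j\le n}X_j/(\sum_{j\le n}X_j^2)^{1/2}$ is asymptotically
standard normal in every model satisfying \eqref{igarch}. If
$\bE Z^2\ln^+Z^2=\infty$, the limit variance under the normalization
$\sqrt{n\,g_Z(n)}$ is $\beta/\lambda$, regardless of the lag structure.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThCLT}]
{\em Step 1: the recursion.}
Take $K=[0,\infty)^d$, $B_j=\beta e_1$ and $\one=(1,\dots,1)$. Equations
\eqref{garch} are equivalent to $U_j=A_jU_{j-1}+B_j$, where
\[
U_{j,1}=\sigma_{j+1}^2,\qquad
U_{j,k}=\sum_{i=k}^d(\lambda_iZ_{j+k-i}^2+\delta_i)\sigma_{j+k-i}^2\quad(2\le k\le d).
\]
The transpose of $\bE A$ is the transition matrix of the Markov chain which moves
from $i>1$ to $i-1$, and from $1$ to $i$ with probability $\lambda_i+\delta_i$.
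This chain is irreducible, and its mean return time to $1$ is $\mu$. Hence
\eqref{H3} holds. Also $\bE\|\Pi_n\|\approx1$, so \eqref{H2} holds with $\kappa=1$.

For $x\in K$ let $x_n=A_n\cdots A_1x$. Then $\langle\one,x_n\rangle$ is a
non-negative martingale with increments $\lambda(Z_n^2-1)x_{n-1,1}$. These tend
to $0$ a.s., so $x_{n,1}\inprob0$ by independence and \eqref{igarch}. Since
$x_{n,i}\le x_{n+i-1,1}$, we get $\Pi_n\inprob0$. Thus $\bE\|\Pi_n\|^{1/2}\to0$,
and the decay is exponential by submultiplicativity. So the series
\eqref{series} converges, and backward iteration gives existence and uniqueness
of the stationary solution. If $U$ were a constant $x$, taking expectations
would give $\langle\one,x\rangle=\langle\one,x\rangle+\beta$. This proves
\eqref{H1}.

\smallskip\noindent{\em Step 2: the limit theorems.}
For $f(x)=\langle e_1,x\rangle$, the ergodic theorem for the finite chain gives
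$\bar f(x)=\langle\one,x\rangle/\mu$. Hence $D(f)=\beta/\mu$. Let $b_n=ng(n)$ and
$u>0$. By \eqref{lln} and the tail bound in Theorem \ref{ThMain}(i),
\[
b_n^{-1}\sum_{j\le nu}\sigma_j^2\inprob u\beta/\mu,\qquad
s_n:=b_n^{-1}\max_{j\le nu}\sigma_j^2\inprob0 .
\]
Consider the square integrable martingale differences
$b_n^{-1/2}X_jI\{\sigma_j^2\le b_n\}$. With probability tending to one, they equal
$b_n^{-1/2}X_j$ for all $j\le nu$. The sum of their conditional variances tends
in probability to $u\beta/\mu$. With $\omega(y)=\bE Z^2I\{Z^2>y\}$, their
conditional Lindeberg sum at level $\eps$ is at most
\[
\omega(\eps^2/s_n)\;b_n^{-1}\sum_{j\le nu}\sigma_j^2\inprob0 .
\]
Under the conditional Lindeberg condition, such convergence of the conditional
variances implies functional convergence to the Wiener limit, and also
convergence of the sums of squares \cite[Theorem VIII.3.33]{JaSh}. This proves
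\eqref{clt1} and \eqref{clt2}.

\smallskip\noindent{\em Step 3: the normalization.}
If $\bE Z^2\ln^+Z^2<\infty$, Theorem \ref{Thg}(iii) applies. Assume the contrary,
and let $L_n=\langle\one,A_n\cdots A_1e_1\rangle$. The function
$f=\langle\one,\cdot\rangle$ satisfies $\bar f=f$. So \eqref{G} and \eqref{tails}
give
\[
g(t)\sim\sum_n\bE L_nI\{L_n\le t\}.
\]

We size-bias along a distinguished path, in the manner of \cite{LPP}. Under a new
probability $\bQ$, run the finite chain from $1$. From state $1$ it goes to $i$
by a \emph{marked} step with probability $\lambda_i$, and by an unmarked step
with probability $\delta_i$. All other steps are unmarked. Given the path, let
the $Z_k$ be independent, with law $z^2\,\bP(Z\in dz)$ if step $k$ is marked and
with the original law otherwise. Expanding $L_n$ as a sum over paths, we see that
$L_n$ is the density of the $\bQ$-law of $(Z_1,\dots,Z_n)$ with respect to its
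$\bP$-law. Therefore $g(t)\sim\sum_n\bQ(L_n\le t)$.

Let $N_n$ be the number of marked steps up to time $n$. Let $\Xi_i$ be the sum of
$\ln(1+Z_k^2)$ over the first $i$ marked steps. Then $\Xi$ is an increasing
random walk with infinite mean, and $g_Z(t)=\sum_i\bQ(\Xi_i\le\ln t)$. We bound
$L_n$ from below by the term of the chosen path, and from above by using column
sums:
\[
c^n\prod_{k\le n,\ k\text{ marked}}Z_k^2\le L_n\le\prod_{k\le n}(1+Z_k^2).
\]
Thus $|\ln L_n-\Xi_{N_n}|\le Cn+\sum_{k\le n}\eta_k$, where
$\eta_k=\ln(1+Z_k^{-2})$ at marked steps and $\eta_k=\ln(1+Z_k^2)$ at the others.
Given the path, each $e^{\eta_k}$ has mean at most $2$. Hence
$\bQ(\sum_{k\le n}\eta_k>n)\le(2/e)^n$.

Put $v=\lambda/\mu$ and fix $\eps\in(0,v/2)$. The marked steps are counted by an
additive functional of a finite irreducible chain, so $\bQ(|N_n-vn|>\eps n)$
decays exponentially. Because $\Xi$ has infinite mean, $\bQ(\Xi_i\le C'i)$ decays
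exponentially for every $C'$. Hence, outside events with summable probabilities,
\[
\Xi_{\lfloor(v-2\eps)n\rfloor}\le\ln L_n\le\Xi_{\lfloor(v+2\eps)n\rfloor}.
\]
By monotonicity, $\sum_n\bQ(\Xi_{\lfloor bn\rfloor}\le\ln t)=g_Z(t)/b+O(1)$ for
each $b>0$. Letting $t\to\infty$ and then $\eps\to0$ gives $g(t)\sim g_Z(t)/v$.
\end{proof}

\appendix
\section{On critical products of random matrices}

Throughout we assume \eqref{H1}--\eqref{H3}. The first two lemmas are versions of
the known quasi-multiplicativity of irreducible matrix products; see
\cite{FL,FK}.

\begin{lemma}\label{L:irr}
There exist $m\ge1$ and $\gamma\in(0,1]$ such that, for all $M,N\in\cM$ and all
non-decreasing $\varphi\ge0$,
\[
\sum_{j=0}^m\bE\varphi(\|M\Pi_jN\|)\ge\gamma\,\varphi(\gamma\|M\|\,\|N\|).
\]
The same holds with a vector $x\in K$ in place of $N$.
\end{lemma}

\begin{proof}
Consider the pairs $(M,N)$ of norm one for which
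$\bP(\max_{j\le m}\|M\Pi_jN\|>1/m)>1/m$. These sets increase with $m$, and they
are relatively open by Fatou's lemma. They cover all pairs of norm one, by
\eqref{H3} applied to a non-zero row of $M$ and a non-zero column of $N$. By
compactness one $m$ suffices, and we take $\gamma=1/m$. For a vector, use
$N=xe_1^{\top}$.
\end{proof}

\begin{lemma}\label{L:mom}
Uniformly in $0<s\le\kappa$, $n\ge0$ and $M\in\cM$,
\[
\psi(s)^n\le\bE\|\Pi_n\|^s\le C\psi(s)^n,\qquad
\min\big(\bE\|M\Pi_n\|^\kappa,\bE\|\Pi_nM\|^\kappa\big)\ge c\|M\|^\kappa .
\]
Moreover, $0<\psi(s)<1$ for $0<s<\kappa$.
\end{lemma}

\begin{proof}
The sequence $a_n=\bE\|\Pi_n\|^s$ is submultiplicative, so $a_n\ge\psi(s)^n$. By
Lemma \ref{L:irr},
\[
\gamma^{1+\kappa}\|M\|^sa_n\le\sum_{j\le m}\bE\|M\Pi_{n+j}\|^s\le C\,\bE\|M\Pi_n\|^s,
\]
and symmetrically for $\Pi_nM$. For $s=\kappa$ this gives the second claim.
Taking for $M$ an independent copy of $\Pi_l$, we get $a_la_n\le Ca_{l+n}$. So
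$a_n^k\le C^{k-1}a_{nk}$ for all $k$, whence $a_n\le C\psi(s)^n$. In particular
$\psi(s)>0$.

Lemma \ref{L:irr} and \eqref{H1} also give
\[
\gamma\,\bP(\|\Pi_n\|\,|B_{n+1}|>\eps)\le\sum_{j\le m}\bP(|Y_{n+j+1}|>\gamma\eps)\to0 .
\]
As $\bP(B\ne0)>0$, it follows that $\Pi_n\inprob0$. For $s<\kappa$, uniform
integrability yields $a_n\to0$, so $\psi(s)<1$.
\end{proof}

Let $\mathcal C$ be the Banach space of continuous functions $F$ on $\cM$ with
$F(cM)=c^\kappa F(M)$ for $c\ge0$, normed by the supremum over the unit sphere.
Define commuting operators on $\mathcal C$ by
\[
\cL F(M)=\bE F(AM),\qquad\cR F(M)=\bE F(MA).
\]
Eigenfunctions of such operators are the basic tool of \cite{Kes,GL}. We use both
operators at once, and this makes proximality unnecessary. Let $\cS$ be the
smallest closed semigroup containing the support of $A$ and the non-negative
multiples of $\mathrm{Id}$.

\begin{lemma}\label{L:harm}
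For $F\in\mathcal C$, the Ces\`aro means of $\cL^nF$ and of $\cR^nF$ converge in
$\mathcal C$, to limits $\bar\cL F$ and $\bar\cR F$. The function
$F^*=\bar\cL\bar\cR F$ is fixed by $\cL$ and $\cR$, and
\[
F^*(\mathrm{Id})=\Lambda(F):=\lim_{n\to\infty}\frac1n\sum_{j<n}\bE F(\Pi_j).
\]
The function $V=(\|\cdot\|^\kappa)^*$ satisfies
$c\|M\|^\kappa\le V(M)\le C\|M\|^\kappa$. Finally, $F^*=\Lambda(F)V/a$ on $\cS$.
\end{lemma}

\begin{proof}
Both operators are power bounded by Lemma \ref{L:mom}. Let $\omega$ be the
modulus of continuity of $F$ on the unit ball. For $M,N$ in that ball,
\[
|\cL^nF(M)-\cL^nF(N)|\le\bE\|\Pi_n\|^\kappa\,\omega(\|M-N\|),
\]
and likewise for $\cR$. So the orbits are relatively compact. By the mean ergodic
theorem \cite[Section 2.1]{Kre}, the Ces\`aro means of a relatively compact orbit
of a power bounded operator converge in norm to a fixed point. Since the
operators commute, $F^*$ is fixed by both. For each $i$ we have
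$\cL^i\bar\cR F(\mathrm{Id})=\lim_nn^{-1}\sum_{j<n}\bE F(\Pi_{i+j})=\Lambda(F)$.
Hence $F^*(\mathrm{Id})=\Lambda(F)$, and in particular $V(\mathrm{Id})=a$. The
bounds on $V$ follow from Lemma \ref{L:mom}.

On $\cS\setminus\{0\}$ the ratio $F^*/V$ attains its maximum $\alpha_+$ at some
$M_+$ and its minimum $\alpha_-$ at some $M_-$. The function $\alpha_+V-F^*$ is
continuous, non-negative on $\cS$, and fixed by $\cL$ and $\cR$. If it vanishes at
$M\in\cS$, it therefore vanishes at $NM$ and $MN$ for every $N$ in the support of
$A$, and so for every $N\in\cS$. The same is true of $F^*-\alpha_-V$. By Lemma
\ref{L:irr} there is $N\in\cS$ with $M_+NM_-\ne0$. Both functions vanish at this
matrix, so $\alpha_+=\alpha_-$. Evaluation at $\mathrm{Id}$ identifies the
constant.
\end{proof}

\begin{lemma}\label{L:g}
For all $t>0$ and $u\ge1$,
\begin{gather}
\sum_n\bP(t<\|\Pi_n\|\le2t)\le C\,\bP\big(\sup_n\|\Pi_n\|>t\big),\label{visits}\\
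\sum_n\bP(\|\Pi_n\|>t)\le Ct^{-\kappa},\label{tails}\\
g(t)\le Ct^{\kappa/2},\qquad 0\le g(ut)-g(t)\le C(1+\ln u).\label{incr}
\end{gather}
Moreover, $g(1)\ge1/a$, $g(t)\to\infty$, and $g$ is slowly varying.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $\|\Pi_n\|\in(t,2t]$. A visit at time
$\tau+j$ requires $\|A_{\tau+1}\cdots A_{\tau+j}\|>1/2$. By Lemma \ref{L:mom},
$\sum_j\bP(\|\Pi_j\|>1/2)<\infty$, which gives \eqref{visits}.

The maximal inequality for the non-negative martingale $V(\Pi_n)$ bounds the
right side of \eqref{visits} by $Ct^{-\kappa}$. Summing over dyadic levels, we get
\eqref{tails} and the second part of \eqref{incr}. The first part follows from
$g(t)\le t^{\kappa/2}\sum_n\bE\|\Pi_n\|^{\kappa/2}$. The term $n=0$ gives
$g(1)\ge1/a$. Finally, $g(t)\to\infty$ because $\bE\|\Pi_n\|^\kappa\ge1$, and slow
variation then follows from \eqref{incr}.
\end{proof}

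The next result takes the place of a Markov renewal theorem.

\begin{theorem}\label{Th:ren}
For every $F\in\mathcal C$, as $t\to\infty$,
\[
\Lambda_t(F):=\frac1{g(t)}\sum_{n\ge0}\bE F(\Pi_n)I\{\|\Pi_n\|\le t\}\longrightarrow\Lambda(F).
\]
\end{theorem}

\begin{proof}
Each $\Lambda_t$, $t\ge1$, is integration against a measure of mass $a$ on the
compact unit sphere of $\cS$. Let $\Lambda'$ be a weak limit point as
$t\to\infty$. For $F\ge0$ and $u\ge1$, put $\cR_uF(M)=\bE F(MA)I\{\|A\|\le u\}$.
Shifting the index of summation, we get
\[
g(t)\Lambda_t(\cR_uF)\le g(ut)\Lambda_{ut}(F)\le g(t)\Lambda_t(F)+C\big(g(ut)-g(t)\big).
\]
Divide by $g(t)$, pass to the limit in $t$, and then let $u\to\infty$. This gives
$\Lambda'(\cR F)\le\Lambda'(F)$. For arbitrary $F$, apply this inequality to the
non-negative functions $CV\pm F$. As $\cR V=V$, we obtain
$\Lambda'(\cR F)=\Lambda'(F)$. The same argument works for $\cL$. By Lemma
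\ref{L:harm},
\[
\Lambda'(F)=\Lambda'(F^*)=\Lambda(F)\Lambda'(V)/a
=\Lambda(F)\Lambda'(\|\cdot\|^\kappa)/a=\Lambda(F).\qedhere
\]
\end{proof}

To handle very large values of $B$, we need to know how long the products take
to contract them.

\begin{lemma}\label{L:nu}
For $b\ge1$ let $\nu(b)=\min\{n\ge1:\bP(b\|\Pi_n\|\le1)\ge1/2\}$. For all $q,r>0$,
\[
\sum_{n\ge0}\bP(b\|\Pi_n\|\ge1)\ge\frac{\nu(b)}2,\qquad
\sum_{n\ge0}\big(\bE(b\|\Pi_n\|\wedge1)^q\big)^r\le C_{q,r}\,\nu(b).
\]
\end{lemma}

\begin{proof}
The first inequality comes from the terms $n<\nu=\nu(b)$. For the second we may
assume $q<\kappa$. Let $j\nu\le n<(j+1)\nu$ with $j\ge1$, and cut the first $j\nu$
factors of $\Pi_n$ into $j$ blocks of length $\nu$. With probability at least
$1-2^{-j}$, some block has a product of norm at most $1/b$. In that case
$b\|\Pi_n\|$ is at most the norm of the product before that block times the norm
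of the product after it. These two products have $n-\nu\ge j-1$ factors in
total. By Lemma \ref{L:mom},
\[
\bE(b\|\Pi_n\|\wedge1)^q\le2^{-j}+Cj\,\psi(q)^{j-1}.
\]
It remains to raise this to the power $r$ and sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thg}]
We use two Tauberian theorems, for a non-decreasing $v\ge0$ with finite transform
$\hat v(\eps)=\eps\int_0^\infty e^{-\eps x}v(x)\,dx$. By Karamata's theorem
\cite[Theorem 1.7.1]{BGT}, $v$ is regularly varying with index $\alpha$ if and
only if $\hat v(1/x)$ is, and then $\hat v(1/x)\sim\Gamma(1+\alpha)v(x)$. By the
theorem of de Haan and Stadtm\"uller \cite[Theorem 2.10.2]{BGT},
$v(x)\approx\hat v(1/x)$ whenever $\hat v(\eps/2)=O(\hat v(\eps))$ as
$\eps\searrow0$.

Take $v(x)=g(e^x)$ and $s=\kappa-\eps$. The function $h_A$ is non-decreasing, and
$\psi$ is convex by H\"older's inequality. So all three assertions will follow
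once we prove that, as $\eps\searrow0$,
\begin{equation}\label{two}
\hat v(\eps)\sim\frac1{1-\psi(s)},\qquad 1-\psi(s)\approx\eps\,h_A(1/\eps).
\end{equation}

By Theorem \ref{Th:ren} and \eqref{incr}, for $F\in\mathcal C$,
\begin{equation}\label{abel}
\sum_n\bE F(\Pi_n)\|\Pi_n\|^{-\eps}I\{\Pi_n\ne0\}
=\int_0^\infty\eps t^{-\eps-1}g(t)\Lambda_t(F)\,dt
=\big(\Lambda(F)+o(1)\big)\hat v(\eps),
\end{equation}
where $g(t)\Lambda_t(F)$ is read as $0$ if $g(t)=0$. As in Lemma \ref{L:harm},
the limits
\[
V_s(M)=\lim_n\frac1n\sum_{j<n}\psi(s)^{-j}\,\bE\|M\Pi_j\|^s
\]
exist. They satisfy $\bE V_s(MA)=\psi(s)V_s(M)$ and $V_s(\mathrm{Id})\ge1$. By the
uniformity in Lemma \ref{L:mom}, the functions $V_s$, $\kappa/2\le s<\kappa$, are
uniformly bounded and equicontinuous on the unit ball.

Every sequence $s\nearrow\kappa$ thus has a subsequence along which $V_s$
converges uniformly on that ball to some $F\in\mathcal C$. By dominated
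convergence $\cR F=F$, so $\Lambda(F)=F(\mathrm{Id})\ge1$. Along the subsequence,
\eqref{abel} applied to $F$ and to $\|\cdot\|^\kappa$ gives
\[
\frac{V_s(\mathrm{Id})}{1-\psi(s)}=\sum_n\bE V_s(\Pi_n)
=\big(F(\mathrm{Id})+o(1)\big)\hat v(\eps).
\]
This proves the first relation in \eqref{two}.

For the second, let $u=\eps/\kappa$ and
\[
\Phi(x)=(1-u)x+u-x^{1-u},\qquad\varphi(x)=x\min(u\ln^+x,1).
\]
The function $\Phi$ is convex and non-negative, and
$\varphi(x)/2-ux\le\Phi(x)\le\varphi(x)+u$. For each fixed $b>0$,
\[
\bE\varphi(b\|A\|^\kappa)=b\eps\big(h_A(1/\eps)+O(1)\big).
\]
If $V(M)=1$, then $\xi_n=V(M\Pi_n)$ is a martingale with mean one, and
$\bE\xi_n^{1-u}=1-\bE\Phi(\xi_n)$. Since $V^{1-u}$ is comparable with
$\|\cdot\|^s$, iteration over blocks of length $n$ gives
\[
\inf_{V(M)=1}\bE\Phi(\xi_n)\le1-\psi(s)^n\le\sup_{V(M)=1}\bE\Phi(\xi_n).
\]
For $n=1$ we have $\xi_1\le C\|A\|^\kappa$. Hence
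$1-\psi(s)\le C\eps(h_A(1/\eps)+1)$. For $n=m+1$, Jensen's inequality and Lemma
\ref{L:irr} give
\[
\bE\Phi(\xi_{m+1})\ge\frac1{m+1}\sum_{j=0}^m\bE\Phi(\xi_{j+1})
\ge c\,\bE\varphi(c\|A\|^\kappa)-u .
\]
Hence $1-\psi(s)\ge c\eps h_A(1/\eps)-C\eps$. Convexity and $\psi(\kappa/2)<1$
give $1-\psi(s)\ge c\eps$, which absorbs the last term. Finally $h_A(1)>0$, for
otherwise $\|A\|\le1$ a.s.\ and $\psi(\kappa)\le\psi(\kappa/2)<1$. This completes
the proof of \eqref{two}.
\end{proof}

\end{document}
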